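\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\p}{\mathbb{P}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\spt}{\mathrm{sp}}
\newcommand{\res}{\upharpoonright}
\newcommand{\bv}[1]{[\![#1]\!]}

\begin{document}

\title[A Category Form of the Higher Baumgartner's Axiom]{A Category Form of the \\ Higher Baumgartner's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	Without using large cardinals, we construct a model in which, for every
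	$2 \le n < \omega$, there is exactly one order type of sets of reals of size $\omega_n$
	which cannot be covered on any interval by fewer than $\omega_n$ meager sets.
	This extends a theorem of Shelah about $\omega_1$.
	In particular, the model contains a universal set of reals of each size $\omega_n$, $n \ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

A set of reals is \emph{$\kappa$-dense} if it has exactly $\kappa$ members between any
two of its points. The statement $\textsf{BA}_\kappa$ says that all $\kappa$-dense sets
without endpoints are order isomorphic.
Baumgartner \cite{B73} proved that $\textsf{BA}_{\omega_1}$ is consistent and asked in \cite{B82}
whether the same is true of $\textsf{BA}_{\omega_2}$.
Abraham, Rubin, and Shelah \cite{ARS} obtained $\textsf{BA}_{\omega_1}$ with a large continuum,
but their method does not reach larger sets.
Moore and Todor\v{c}evi\'{c} \cite{MT} reduced Baumgartner's question to a combinatorial
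principle $(**)$ about $\omega_2$.
Krueger \cite{K} split $(**)$ into two statements and showed that each of them is separately
consistent with \textsf{CH}.

There is a second classical isomorphism theorem for $\omega_1$, in which cardinality is
supplemented by Baire category.
Shelah \cite{Sh} proved it consistent that there is a nonmeager set of size $\omega_1$ and that any
two sets of size $\omega_1$ which are nonmeager in every interval are isomorphic.
His proof uses the oracle chain condition. Like Baumgartner's, it depends on having \textsf{CH}
at the intermediate stages, and the continuum in his model is $\omega_2$.
In this article we prove the corresponding theorem for $\omega_2$, and at the same time for
all larger $\omega_n$.

\begin{defn}
	A set $X \subseteq \R$ is \emph{everywhere $\kappa$-nonmeager} if $|X| = \kappa$ and there
	is no interval $J$ such that $X \cap J$ is a union of fewer than $\kappa$ meager sets.
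\end{defn}

Such a set is $\kappa$-dense. For $\kappa = \omega_1$ these are the sets in Shelah's theorem.

\begin{maintheorem}
	If \textsf{ZFC} is consistent, then so is the statement that $2^\omega = \omega_{\omega+1}$
	and for every $2 \le n < \omega$:
	\begin{enumerate}
		\item there is an everywhere $\omega_n$-nonmeager set;
		\item any two everywhere $\omega_n$-nonmeager sets are isomorphic, by an
		automorphism of $(\R,<)$.
	\end{enumerate}
\end{maintheorem}

Let $X$ be as in (1). If $|Y| \le \omega_n$, then $X \cup Y$ is also everywhere
$\omega_n$-nonmeager, so $Y$ embeds into $X$.
Hence in this model there is a largest order type of sets of reals of size $\omega_n$, and it is
isomorphic to its reverse.
For arbitrary linear orders this is impossible: Kojman and Shelah \cite{KS} proved that there is no
universal linear order at any regular cardinal strictly between $\omega_1$ and $2^\omega$.
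For topological versions of universality, see \cite{Sw}.

The theorem falls short of $\textsf{BA}_{\omega_n}$, just as Shelah's theorem does for $n = 1$.
In our model there are also meager $\omega_n$-dense subsets of $\R$ which meet every interval, and
they are not isomorphic to $X$.
On the other hand, the proof needs no large cardinals, makes no use of $(**)$, and is not
limited to $\omega_2$.

The isomorphisms are added by a finite support iteration in which each point has only countably
many possible partners, as in \cite{B73}.
The lists of partners are provided by a preparatory forcing.
It shrinks each list from size $\omega_n$ to size $\omega$ one cardinal at a time, a device
which goes back to Baumgartner's thinning of almost disjoint families \cite{B76}
(compare \cite{Z} for functions).
The main new point is the ordering of the preparation.
A condition promises that all partners listed later are Cohen reals over the part of the iteration
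which the condition describes.
We show that this makes the described part a regular suborder, and that two such parts are
independent over their intersection.
The first fact gives the countable chain condition of the iteration, which has many
countable regular suborders in the manner of the semi-Cohen algebras of \cite{BJZ}.
The second fact, an instance of correctness in the sense of \cite{Br}, gives the chain
conditions of the preparation.

\section{Systems of Arrows} \label{systems}

In this section and the next, the ground model is called $W$.
Intervals are nonempty, bounded, and open.
A real is \emph{Cohen over} a model if it avoids every closed nowhere dense set coded in that model.
A finite set of pairs of reals is \emph{increasing} if it is the graph of a strictly
increasing function.

For a poset $\p$, a \emph{simple name} is a set $\dot x$ of pairs $(s,J)$, where $s \in \p$ and $J$
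is a rational interval, such that for every generic $G$ exactly one real lies in all $J$
with $(s,J) \in \dot x$ for some $s \in G$. This real is the value of $\dot x$.
If $\p$ is c.c.c., every name for a real is equivalent to a countable simple name.

\begin{defn} \label{system}
	We define \emph{systems of length $\delta$} and their posets $\p_\delta$ by recursion.
	For each $j < \delta$, a system specifies:
	\begin{itemize}
		\item a set $I_j$ of \emph{indices}, partitioned into two \emph{sides} $I_j^0$ and $I_j^1$;
		\item for each $\sigma \in I_j$, a simple $\p_j$-name $\dot x_\sigma$ (we suppress $j$);
		\item for each $\sigma \in I_j$, a set $E_j(\sigma)$ of pairs $(\tau,s)$, where $\tau$ is an
		index on the other side and $s \in \p_j$.
	\end{itemize}
	The \emph{sites} of stage $j$ are $(j,*)$ and the pairs $(j,\sigma)$ for $\sigma \in I_j$.
	There are two kinds of \emph{atoms} of stage $j$.
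	\begin{itemize}
		\item A \emph{rational atom} is a triple $(j,a,b)$ with $a, b \in \Q$. Its site is $(j,*)$,
		and it represents the pair $(a,b)$.
		\item An \emph{arrow} is a triple $(j,\sigma,\tau)$ such that $(\tau,s) \in E_j(\sigma)$ for
		some $s$. Its site is $(j,\sigma)$, its \emph{tail} is $\sigma$, and its \emph{head} is $\tau$.
		Given a generic $G$ on $\p_j$, the arrow is \emph{open} if some such $s$ is in $G$.
		It represents $(x_\sigma,x_\tau)$ if $\sigma \in I_j^0$, and $(x_\tau,x_\sigma)$ otherwise.
	\end{itemize}
	We require the following.
	\begin{enumerate}
		\item[(S1)] $\p_j$ forces that each $\dot x_\sigma$ is irrational, and that
		$\dot x_\sigma \ne \dot x_\tau$ for distinct $\sigma, \tau$ on the same side.
		\item[(S2)] No index is the head of two arrows with different tails.
		\item[(S3)] $\p_j$ forces that for each $\sigma$, the reals $x_\tau$ such that
		$(j,\sigma,\tau)$ is open form a dense subset of $\R$.
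	\end{enumerate}
	In $W[G]$, let $Q_j$ be the collection of finite sets of rational atoms and open arrows of
	stage $j$ which represent an increasing set.
	Then $\p_\delta$ consists of all finite sets $t$ of atoms such that for each $j < \delta$,
	$t \res j$ is in $\p_j$ and forces that $t(j) \in \dot Q_j$.
	Here $t \res j$ and $t(j)$ are the sets of atoms in $t$ of stage less than $j$ and equal to $j$.
	The order is reverse inclusion.
\end{defn}

Thus $\p_\delta$ is a dense subset of the finite support iteration of the posets $\dot Q_j$.
We write $\supp(\dot x)$ for the set of sites of atoms which occur in the simple name $\dot x$.

\begin{lemma} \label{isomorphism}
	For each $j < \delta$, $\p_{j+1}$ adds an automorphism $\varphi_j$ of $(\R,<)$ which maps
	$\{ x_\sigma : \sigma \in I_j^0 \}$ onto $\{ x_\sigma : \sigma \in I_j^1 \}$.
\end{lemma}

\begin{proof}
	By (S1) and (S3), any member of $Q_j$ can be extended so as to mention a given index, or to have a
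	given rational in its domain and range.
	So the generic pairs form an increasing bijection between two dense sets.
	It maps $\Q$ onto $\Q$ and the one side onto the other, and it extends to $\R$.
\end{proof}

For a set $d$ of sites, let $\p_j(d)$ be the set of conditions in $\p_j$ all of whose atoms have their
sites in $d$.
If $G$ is generic on $\p_j$, let $G|d$ be the set of atoms in $\bigcup G$ whose sites are in $d$.

\begin{defn}
	Let $G$ be generic on $\p_j$. A finite set of pairs of indices of stage $j$ is
	\emph{free over $d$} if it can be listed as $\langle (\sigma_i,\tau_i) : i < l \rangle$
	so that each $x_{\tau_i}$ is Cohen over
	$$
	W[G|d][x_{\sigma_0},x_{\tau_0},\ldots,x_{\sigma_{i-1}},x_{\tau_{i-1}},x_{\sigma_i}].
	$$
\end{defn}

\begin{defn}
	Let $d$ be a set of sites.
	\begin{enumerate}
		\item $d$ is \emph{closed} if whenever $\sigma \in I_j$ and $(j,\sigma) \in d$, the set $d$
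		contains $(j,*)$, includes $\supp(\dot x_\sigma)$, and includes $\supp(\dot x_\tau)$ and the
		sites of the atoms of $s$ for all $(\tau,s) \in E_j(\sigma)$.
		\item $d$ is \emph{strong} if whenever $(j,*) \in d$, $\p_j$ forces that every finite set of open
		arrows of stage $j$ with distinct tails and with sites outside $d$ is free over $d$.
		\item $d$ is \emph{good} if it is closed and strong.
	\end{enumerate}
\end{defn}

An intersection of closed sets is closed. The empty set and the set of all sites are good.
The next lemma shows that freeness depends very little on $W$.

\begin{lemma} \label{reals}
	Suppose that $\p_j$ is c.c.c., $G$ is generic, and $\bar y$ is a finite sequence of reals in $W[G]$.
	Then every real in $W[G|d][\bar y]$ is the value at $(a \cap (G|d),\bar y)$ of a Borel
	function coded in $W$, for some countable set of atoms $a \in W$.
\end{lemma}

\begin{proof}
	This model is the extension of $W$ by the complete subalgebra generated by the Boolean values
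	which describe $G|d$ and $\bar y$.
	By the countable chain condition, that subalgebra is the $\sigma$-algebra generated by
	these values.
\end{proof}

\section{Regular Suborders} \label{regular}

Fix a system of length $\delta$.
The following proposition is the only place where we analyze the posets $Q_j$.

\begin{prop} \label{correct}
	Suppose that $d_1$, $d_2$, and $d_0 = d_1 \cap d_2$ are good. Then for all $j \le \delta$:
	\begin{enumerate}
		\item For every $t \in \p_j(d_2)$ there is $t_0 \in \p_j(d_0)$, containing every atom of $t$
		whose site is in $d_0$, such that every extension of $t_0$ in $\p_j(d_1)$ is compatible with $t$.
		\item $\p_j(d_1)$ is a regular suborder of $\p_j$. If $G$ is generic on $\p_j$, then every finite
		subset of $G|d_1$ is included in a member of $G \cap \p_j(d_1)$.
		\item If $G_1$ is generic on $\p_j(d_1)$ and $u \in \p_j(d_2)$ is compatible with every member of
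		$G_1 \cap \p_j(d_0)$, then $u$ is compatible with every member of $G_1$.
	\end{enumerate}
\end{prop}

\begin{proof}
	We argue by induction on $j$, for all $d_1$ and $d_2$ at once.
	At each $j$, the last two statements follow from the first.
	For (2), apply (1) with $d_2$ equal to the set of all sites. This gives each $t \in \p_j$ a reduction
	$t_0 \in \p_j(d_1)$ containing all atoms of $t$ with sites in $d_1$, and (2) is immediate from that.
	For (3), suppose that $s \in \p_j(d_0)$ is compatible with $u$. By (2) they have a common extension
	$t \in \p_j(d_2)$. The $t_0$ given by (1) extends $s$, and all of its extensions in $\p_j(d_1)$ are
	compatible with $u$. By density, $G_1$ contains such a $t_0$.

	Statement (1) is trivial for $j = 0$ and passes to limits because conditions are finite.
	Assume that the proposition holds at $j$, and let $t \in \p_{j+1}(d_2)$.
	If $(j,*) \notin d_0$, then one of $d_1$ and $d_2$ has no site of stage $j$, and the condition
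	$t_0$ obtained for $t \res j$ works. So assume that $(j,*) \in d_0$.

	Fix a generic $G$ on $\p_j$ containing $t \res j$. Let $G_0 = G \cap \p_j(d_0)$ and $M = W[G_0]$,
	which is $W[G|d_0]$ by (2).
	Let $e$ be the set of arrows in $t(j)$ with sites outside $d_0$, and let $q = t(j) \setminus e$.
	The arrows in $e$ have distinct tails, so we can list $e$ as
	$\langle (j,\sigma_i,\tau_i) : i < l \rangle$ in a way which witnesses freeness over $d_0$.
	In particular, no $x_{\tau_i}$ is in $M$.
	Enlarging $q$, we arrange the following.
	\begin{enumerate}
		\item[($\dagger$)] If $\sigma_i$ is the head of an arrow with tail $\rho$ and $(j,\rho) \in d_0$,
		then $q$ contains an arrow joining $\rho$ to an index other than $\sigma_i$.
	\end{enumerate}
	This is possible. By (S2) there are only finitely many such $\rho$.
	None of them is an endpoint of an arrow in $e$, since $(j,\rho) \in d_0$ and $x_\rho \in M$.
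	If $\rho$ does not yet occur in $q$, add an arrow with tail $\rho$ using (S3).
	No arrow in $q$ can join $\rho$ to $\sigma_i$, for then $\tau_i = \rho$.

	Choose rational intervals $L_i \ni x_{\sigma_i}$ and $J_i^* \ni x_{\tau_i}$ so small that $q$,
	together with any choice of one point from the closure of each box $L_i \times J_i^*$, is increasing.
	Here and below, the two coordinates are to be reversed when $\sigma_i \in I_j^1$.
	Let $u \in G \cap \p_j(d_2)$ extend $t \res j$ and force that $q \cup e \in \dot Q_j$, that the
	listing witnesses freeness, and that the intervals are as described.

	In $M$, let $\K$ be the quotient of $\p_j(d_2)$ by $G_0$. For $i < l$, let $\Acal_i$ be the complete
	subalgebra of the completion of $\K$ generated by the names for
	$x_{\sigma_0},x_{\tau_0},\ldots,x_{\sigma_i}$. Put $b_l = u$.

	\bigskip

	\textbf{Claim A:} There are rational intervals $J_i \subseteq J_i^*$ and nonzero $b_i \in \Acal_i$,
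	for $i < l$, such that for every nonzero $b \le b_i$ in $\Acal_i$ and every rational interval
	$J \subseteq J_i$,
	$$
	b \wedge b_{i+1} \wedge \bv{\dot x_{\tau_i} \in J} \ne 0.
	$$

	\emph{Proof:} We go downward in $i$. The displayed property for the indices $\ge i$
	implies that every nonzero $b \le b_i$ in $\Acal_i$ meets $u$.
	Suppose that $b_{i+1}$ is defined. The statement that $x_{\tau_i}$ lies in $J_i^*$ and is Cohen over
	$M[x_{\sigma_0},\ldots,x_{\sigma_i}]$ is forced by $u$. If $i+1 < l$, its Boolean value is in
	$\Acal_{i+1}$. So in any case it is forced by $b_{i+1}$.
	Take a generic $K \ni b_{i+1}$. In $M[K \cap \Acal_i]$, let $C$ be the closed set of reals all of whose
	rational neighborhoods $J$ are such that $b_{i+1} \wedge \bv{\dot x_{\tau_i} \in J}$ is compatible
	with $K \cap \Acal_i$.
	Then $x_{\tau_i} \in C$, so $C$ includes a rational interval $J_i \subseteq J_i^*$.
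	Let $b_i \in K \cap \Acal_i$ force this. This proves Claim A.

	\bigskip

	Let $q_0$ be $q$ together with the rational atoms representing the lower left and upper right corners
	of the boxes $L_i \times J_i$.
	Choose $u_0 \in G_0$, containing the atoms of $u$ with sites in $d_0$, which forces that
	$q_0 \in \dot Q_j$, that $u \in \K$, and that there are elements $b_i$ as in Claim A for these
	intervals $J_i$.
	We show that $t_0 = u_0 \cup q_0$ is as required.

	Let $t_1 \in \p_{j+1}(d_1)$ extend $t_0$, and put $q_1 = t_1(j)$.
	Let $G_1$ be generic on $\p_j(d_1)$ with $t_1 \res j \in G_1$.
	From now on $G_0$ denotes $G_1 \cap \p_j(d_0)$, and $M$, $\K$, $\Acal_i$, $b_i$ are computed from it.
	Let $F_i$ be the finite set of reals which occur in $q_1$ in the coordinate corresponding to the side
	of $\sigma_i$.

	\bigskip

	\textbf{Claim B:} No $u' \le u$ in $\K$ forces over $W[G_1]$ that $\dot x_{\sigma_i} \in F_i$.

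	\emph{Proof:} Otherwise some such $u'$ forces that $\dot x_{\sigma_i} = f$ for a single $f \in F_i$.
	Then $f \in M$, since $\K$ and the name are in $M$.
	As $f$ is irrational, $f = x_{\rho'}$ for an endpoint $\rho'$ of an arrow in $q_1$, on the same side
	as $\sigma_i$.
	By (3) at $j$, $u'$ is compatible with a member of $G_1$ forcing these facts, so $\rho' = \sigma_i$
	by (S1).
	Since $(j,\sigma_i) \in d_2 \setminus d_0$, this site is not in $d_1$.
	Hence $\sigma_i$ is the head of an open arrow in $q_1$, say with tail $\rho$.
	If $(j,\rho) \in d_0$, this contradicts ($\dagger$) because $q \subseteq q_1$.
	If $(j,\rho) \notin d_0$, then $f$ is Cohen over $M$ because $d_0$ is strong, which is absurd.
	This proves Claim B.

	\bigskip

	We now define nonzero $c_i \le b_i$ for $i \le l$, with $c_i \in \Acal_i$ when $i < l$.
	Let $c_0 = b_0$. Given $c_i$ with $i < l$, we know that $c_i$ meets $u$.
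	So by Claim B there is a rational interval $L_i' \subseteq L_i$, whose closure misses $F_i$, such that
	$c_i' = c_i \wedge \bv{\dot x_{\sigma_i} \in L_i'}$ is nonzero.
	As $q_1$ contains the two corners of $L_i \times J_i$, there is a rational interval
	$J_i' \subseteq J_i$ such that adding any point of $L_i' \times J_i'$ to $q_1$ leaves it increasing.
	Let
	$$
	c_{i+1} = c_i' \wedge b_{i+1} \wedge \bv{\dot x_{\tau_i} \in J_i'},
	$$
	which is nonzero by Claim A.

	Take $u' \in \K$ extending $u$ and below $c_l$. Take $u_1 \in G_1$ extending $t_1 \res j$ which forces
	the stated properties of $u'$ and of the boxes $L_i' \times J_i'$.
	By (3) at $j$, $u'$ and $u_1$ have a common extension.
	It forces that $q_1 \cup e \in \dot Q_j$. Hence $t$ and $t_1$ are compatible.
\end{proof}

\begin{cor} \label{independent}
	Suppose that $d_1$, $d_2$, $d_0 = d_1 \cap d_2$, and $d_1 \cup d_2$ are good, and let $G$ be generic
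	on $\p_\delta$.
	Let $c$ and $\bar y$ be reals in $W[G|d_2]$. If $c$ is Cohen over $W[G|d_0][\bar y]$, then it is Cohen
	over $W[G|d_1][\bar y]$.
\end{cor}

\begin{proof}
	Write $G_i = G \cap \p_\delta(d_i)$. We first show that $G_2$ is generic over $W[G_1]$ for the quotient
	$\K$ of $\p_\delta(d_2)$ by $G_0$.
	Suppose that $G_2$ misses a dense set $D \subseteq \K$ in $W[G_1]$, and fix a $\p_\delta(d_1)$-name
	for $D$.
	Since $d_1 \cup d_2$ is good, this is forced by some $t \in G \cap \p_\delta(d_1 \cup d_2)$.
	Choose $t_i \in G_i$ with $t \subseteq t_1 \cup t_2$.
	Choose $t_2' \in D$ extending $t_2$, and $t_1' \in G_1$ extending $t_1$ which forces that
	$t_2' \in \dot D$.
	By Proposition \ref{correct}(3), $t_1'$ and $t_2'$ have a common extension.
	It extends $t$ and forces that $\dot G_2$ meets $\dot D$, a contradiction.

	By the product lemma, $G_1$ is generic over $W[G_2]$ for a poset in $W[G_0]$.
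	So it is generic over $W[G_0][\bar y][c]$, and a second use of the product lemma finishes the proof.
\end{proof}

\section{The Definition of the Preparatory Forcing} \label{definition}

From now on $V$ satisfies \textsf{GCH} and $\lambda = \omega_{\omega+1}$.
By recursion on $\delta \le \lambda$ we define a poset $\s_\delta$ and an $\s_\delta$-name for a system
of length $\delta$, with poset $\p_\delta$.
The letters $H$ and $G$ denote generic filters on $\s_\delta$ and $\p_\delta$, or their names, where
$\delta$ is clear from the context. The role of $W$ is played by $V[H]$.

A condition will be a sequence $p = \langle (d_p^k,S_p^k) : 1 \le k < \omega \rangle$, where $d_p^k$ is a
set of sites and $S_p^k$ is a function defined on some of them. We call $k$ a \emph{level}.
Let $p \res j$ be the result of discarding all sites of stage $\ge j$.
Let $p^{\ge k}$ be the result of making all levels below $k$ empty, and let $p^{>m} = p^{\ge m+1}$.
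Let $\s_\delta^{\ge k}$ be the set of conditions whose levels below $k$ are empty, and
$H^{\ge k} = H \cap \s_\delta^{\ge k}$. We use $\s_\delta^{>m}$ and $H^{>m}$ similarly.

\bigskip

\textbf{The data at stage $j$:}

\bigskip

For $j < \omega_\omega$, let $n_j = 0$ and $I_j = \emptyset$. These stages just add Cohen reals.
For $j \ge \omega_\omega$, once $\s_j$ and $\p_j$ are defined we choose $2 \le n_j < \omega$ and put
$I_j^\epsilon = \omega_{n_j} \times \{ \epsilon \}$.
We also choose $\s_j$-names for countable simple $\p_j$-names $\dot x_\sigma$, so that each of the two
sequences $\langle x_\sigma : \sigma \in I_j^\epsilon \rangle$ is forced to enumerate injectively an
everywhere $\omega_{n_j}$-nonmeager set of irrationals.
Lemma \ref{existence} will show that such names exist, and the bookkeeping is given in
Section \ref{final}.

A \emph{candidate} at stage $j$ is a triple $(\tau,g,s)$, where $\tau \in I_j$, $g \in \s_j$, and $g$ forces
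that $s \in \p_j$. We call $\tau$ its \emph{head} and $(g,s)$ its \emph{flag}.
For $\sigma \in I_j$ and a set $S$ of candidates, let $\spt(\sigma,S)$ be the union of $\supp(\dot x_\sigma)$,
the sets $\supp(\dot x_\tau)$, and the sites of the atoms of $s$, where $(\tau,g,s)$ ranges over $S$.
This set depends on $H \res j$.

\begin{defn} \label{large}
	Let $0 \le m < \omega$, and let $H^{>m}$ be generic on $\s_j^{>m}$.
	In $V[H^{>m}]$, let $\F_{j,m}$ be the set of pairs $(p,t)$ such that $p \in \s_j$,
	$p^{>m} \in H^{>m}$, and $p$ forces that $t \in \p_j$, ordered coordinatewise.
	A set $S$ of candidates is \emph{$m$-large} if its flags are in $\F_{j,m}$, and for all
	$(p,t) \in \F_{j,m}$ and all rational intervals $J$ there are $(\tau,g,s) \in S$ and a common extension
	$(q,t')$ of $(p,t)$ and $(g,s)$ in $\F_{j,m}$ such that:
	\begin{enumerate}
		\item $(g,s)$ forces that $x_\tau \in J$;
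		\item if $m \ge 1$, then $(g,s)$ forces that if $q^{\ge m} \in H$, then $x_\tau$ is Cohen over
		$V[H][G|d_p^m]$.
	\end{enumerate}
\end{defn}

To complete the data at a stage $j \ge \omega_\omega$, we choose for each $\epsilon < 2$ an
$\s_j^{>n_j}$-name $\dot T_j^\epsilon$ for an $n_j$-large set of at most $\omega_{n_j}$ candidates with heads
in $I_j^\epsilon$. Such names exist by Corollary \ref{top}. Let $T_j = T_j^0 \cup T_j^1$.

\bigskip

\textbf{The conditions:}

\bigskip

\begin{defn} \label{conditions}
	A sequence $p$ is in $\s_\delta$ if $p \res j \in \s_j$ for all $j < \delta$, and for all levels $k$:
	\begin{enumerate}
		\item $d_p^k$ is a set of fewer than $\omega_k$ sites of stage less than $\delta$,
		$d_p^k \subseteq d_p^{k+1}$, and $(j,*) \in d_p^k$ whenever $d_p^k$ has a site of stage $j$.
		\item The domain of $S_p^k$ is the set of $(j,\sigma) \in d_p^k$ with $\sigma \in I_j$ and $k \le n_j$.
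		Its value $S_p^k(j,\sigma)$ is a set of fewer than $\omega_k$ candidates at stage $j$, with heads on the
		side opposite to $\sigma$.
		\item If $k < n_j$, then $S_p^k(j,\sigma) \subseteq S_p^{k+1}(j,\sigma)$. If $k = n_j$, then the sets
		$S_p^k(j,\sigma)$ for distinct $\sigma$ have no head in common.
		\item For $(j,\sigma)$ in the domain of $S_p^k$, the condition $(p \res j)^{\ge k}$ forces that the set
		$S = S_p^k(j,\sigma)$ is $(k-1)$-large in $V[H^{\ge k}]$, that $\spt(\sigma,S) \subseteq d_p^k$, and, if
		$k = n_j$, that $S \subseteq T_j$.
		\item If $(j,*) \in d_p^k$ and $k > n_j$, then $d_p^k$ contains all sites of stage $j$, and
		$(p \res j)^{\ge k}$ forces that $\spt(\sigma,T_j) \subseteq d_p^k$ for all $\sigma \in I_j$.
	\end{enumerate}
\end{defn}

\begin{defn} \label{order}
	Let $q \in \s_\delta$ and $d \subseteq d_q^k$. Write $d \sqsubseteq_k q$ if the following hold whenever
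	$(j,*) \in d$.
	\begin{enumerate}
		\item If $k > n_j$, then $d$ contains all sites of stage $j$.
		\item If $k \le n_j$, then $(q \res j)^{\ge k}$ forces the following statement in $\s_j * \p_j$.
		Suppose that $\sigma_0,\ldots,\sigma_{l-1}$ are distinct, $(j,\sigma_i) \in d_q^k \setminus d$,
		$(\tau_i,g_i,s_i) \in S_q^k(j,\sigma_i)$, $g_i \in H$, and $s_i \in G$. Then
		$\{ (\sigma_i,\tau_i) : i < l \}$ is free over $d$.
	\end{enumerate}
	Let $q \le p$ if for all $k$, the function $S_q^k$ extends $S_p^k$ and $d_p^k \sqsubseteq_k q$.
\end{defn}

Given a generic $H$ on $\s_\delta$, define
$$
E_j(\sigma) = \{ (\tau,s) : \exists p \in H \ \exists g \ (\tau,g,s) \in S_p^1(j,\sigma) \}.
$$
These sets, together with the indices and names chosen above, make up the system of length $\delta$.

\bigskip

The results of Sections \ref{basic}--\ref{candidates} are proved by simultaneous induction on $\delta$.
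In those sections we fix $\delta \le \lambda$ and assume that all of their results hold with any
$j < \delta$ in place of $\delta$.

\section{Basic Facts About the Preparation} \label{basic}

\begin{lemma} \label{facts}
	Let $p, q \in \s_\delta$ and $j \le \delta$.
	\begin{enumerate}
		\item $(p \res j)^{\ge k}$ is a condition above $p$. If $q \le p$, then
		$(q \res j)^{\ge k} \le (p \res j)^{\ge k}$.
		\item If $d \sqsubseteq_k p$ and $q \le p$, then $d \sqsubseteq_k q$. Hence $\le$ is transitive.
		\item If $u \le p \res j$ in $\s_j$, then replacing $p \res j$ with $u$ in $p$ gives a condition below
		$p$ and $u$.
		\item If $u \le p^{\ge k}$ in $\s_\delta^{\ge k}$, then replacing $p^{\ge k}$ with $u$ in $p$ gives a
		condition $u \wedge p$, which is the greatest lower bound of $u$ and $p$.
		\item The levelwise union of a descending sequence in $\s_\delta^{\ge k}$ of length less than $\omega_k$ is a
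		lower bound of that sequence in $\s_\delta^{\ge k}$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The forcing statements required at stage $j$ and level $k$ refer only to stages below $j$ and levels
	$\ge k$. This gives (1).
	For (2), consider finitely many candidates as in Definition \ref{order}(2).
	List first those attached to sites in $d_p^k$, using $d \sqsubseteq_k p$, and then the others, using
	$d_p^k \sqsubseteq_k q$.
	The reals of the first group lie in $V[H][G|d_p^k]$ by Definition \ref{conditions}(4), so this listing
	witnesses freeness over $d$.

	Statements (3)--(5) are checked by induction on stages.
	At each stage, every required forcing statement is already forced by the corresponding part of one of the
	given conditions, and the new condition extends that part by the induction hypothesis.
	In (5) we also use that freeness involves only finitely many sites at a time.
\end{proof}

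So $\s_j$ is a regular suborder of $\s_\delta$. The map $p \mapsto p^{>m}$ is a projection onto the
$\omega_{m+1}$-closed poset $\s_\delta^{>m}$, and its quotient is
$$
R_m = \{ p \in \s_\delta : p^{>m} \in H^{>m} \}.
$$
In particular, $\s_\delta$ adds no countable sequences of ordinals.

The next proof uses Corollary \ref{covering} and Lemma \ref{reflection} only for ordinals $j < \delta$.

\begin{lemma} \label{density}
	For every $p \in \s_\delta^{\ge k}$ and every site of stage $j < \delta$, there is $q \le p$ in
	$\s_\delta^{\ge k}$ such that $d_q^k$ contains that site.
\end{lemma}

\begin{proof}
	Suppose first that $k > n_j$. Apply Corollary \ref{covering}(2) to $\s_j$ at the levels
	$l = k, k+1, \ldots$ in turn, and take a union.
	We obtain $u \le p \res j$ in $\s_j^{\ge k}$ such that for all $l \ge k$, $u^{\ge l}$ forces that
	$\spt(\sigma,T_j) \subseteq d_u^l$ for all $\sigma \in I_j$.
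	Replace $p \res j$ with $u$, and add all sites of stage $j$ to all levels $\ge k$.

	For $k \le n_j$ we use downward induction on $k$.
	By the case $k+1$ and Lemma \ref{facts}(4), we may assume that the site is in $d_p^{k+1}$.
	We can add $(j,*)$ to $d_p^k$ with no other change. So suppose that the site is $(j,\sigma) \notin d_p^k$.
	Choose $u_0 \le p \res j$ in $\s_j^{\ge k}$ which forces that $\supp(\dot x_\sigma) \subseteq d_{u_0}^k$, and
	let $H^{\ge k}$ be generic on $\s_j^{\ge k}$ with $u_0 \in H^{\ge k}$.
	If $k < n_j$, let $S^+ = S_p^{k+1}(j,\sigma)$. If $k = n_j$, let $S^+ = T_j^\epsilon$, where $I_j^\epsilon$ is
	the side opposite to $\sigma$.
	Then $S^+$ is $k$-large in $V[H^{>k}]$.
	In $V[H^{\ge k}]$, let $T$ be the set of $(\tau,g,s) \in S^+$ such that $(g,s)$ belongs to $\F_{j,k-1}$ and
	forces that $x_\tau$ is Cohen over $V[H][G|d_{u_0}^k]$.

	We claim that $T$ satisfies the hypothesis of Lemma \ref{reflection} with $m = k-1$.
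	Let $(r,t) \in \F_{j,k-1}$ and a rational interval $J$ be given.
	Consider any $v \in \s_j^{\ge k}$ below $r^{\ge k}$ and $u_0$ with $v^{>k} \in H^{>k}$.
	Apply the $k$-largeness of $S^+$ to $(v \wedge r,t)$ and $J$, obtaining $(\tau,g,s)$ and $(r',t')$.
	Then $(r')^{\ge k} \le v$.
	By genericity, we can find such $v$ and $r'$ with $(r')^{\ge k} \in H^{\ge k}$.
	Now $(g,s)$ is compatible with $(r,t)$ in $\F_{j,k-1}$, and it forces that $x_\tau$ is in $J$ and is Cohen over
	$V[H][G|d_v^k]$.
	Since $d_v^k$ includes $d_{u_0}^k$ and, when $k > 1$, also $d_r^{k-1}$, the claim follows.

	Hence there is a $(k-1)$-large set $S \subseteq T$ of size at most $\omega_{k-1}$. By closure, $S \in V$.
	Choose $u \le u_0$ in $\s_j^{\ge k}$ which forces that $S$ is a $(k-1)$-large subset of $T$ and that
	$\spt(\sigma,S) \subseteq d_u^k$.
	Obtain $q$ from $p$ by replacing $p \res j$ with $u$, adding $(j,\sigma)$ at level $k$, and putting
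	$S_q^k(j,\sigma) = S$.

	The heads used by $S_p^k$ at stage $j$ name reals in $V[H][G|d_{u_0}^k]$, so none of them is a head in $T$.
	Thus $q$ is a condition.
	The only new site at stage $j$ is $(j,\sigma)$, and $x_\sigma \in V[H][G|d_{u_0}^k]$. So $q \le p$ by the
	definition of $T$.
\end{proof}

Say that $p \in \s_\delta$ is \emph{determined} if it decides the countable set $\p_\delta(d_p^1)$.

\begin{prop} \label{generic}
	Let $H$ be generic on $\s_\delta$.
	\begin{enumerate}
		\item The sets $E_j(\sigma)$ define a system of length $\delta$ in $V[H]$, and $\p_\delta$ is c.c.c.
		\item If $p \in H$, then $d_p^k$ is good, and every $d$ with $d \sqsubseteq_k p$ is strong.
		\item The determined conditions are dense in $\s_\delta$.
	\end{enumerate}
\end{prop}

\begin{proof}
	By Lemma \ref{density}, every site is in $d_p^1$ for some $p \in H$.
	The $0$-largeness of $S_p^1(j,\sigma)$ says that its flags have first coordinate in $H$ and that (S3) holds.
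	Requirement (S2) follows from Definition \ref{conditions}(3), and (S1) holds by the choice of names.
	These facts, and the definition of $\p_{j+1}$, pass from $V[H \res j]$ to $V[H]$, since a filter on $\p_j$ which
	is generic over $V[H]$ is generic over $V[H \res j]$.
	The sets $d_p^k$ for $p \in H$ are closed by Definition \ref{conditions}(3--5).

	We prove by induction on $j \le \delta$ that $\s_\delta$ forces the following: $\p_j$ is c.c.c., and the sets in (2)
	are strong in the system restricted to $j$.
	Let $p \in H$ and $d \sqsubseteq_k p$, and let $i < j$ with $(i,*) \in d$.
	If $k > n_i$, there are no arrows of stage $i$ outside $d$.
	Otherwise, given finitely many open arrows of stage $i$ with distinct tails and sites outside $d$, choose $q \le p$ in
	$H$ with these sites in $d_q^1$.
	Since $d \sqsubseteq_k q$, the arrows are free over $d$ in the sense of $V[H \res i]$.
	As $\p_i$ is c.c.c.\ in $V[H]$ and no countable sequences have been added, Lemma \ref{reals} shows that they are
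	free over $d$ in the sense of $V[H]$.

	Now suppose that $p_0$ forces that $\dot A$ is a maximal antichain of $\p_j$.
	Build a descending sequence $\langle p_i : i < \omega \rangle$ so that $p_{i+1}$ decides $\p_j(d_{p_i}^1)$, and for
	each member $t$ of this set decides a common extension of $t$ and an element of $\dot A$, with sites in $d_{p_{i+1}}^1$.
	Let $q$ be the union. Then $q$ decides $\p_j(d_q^1)$ and forces that a countable part of $\dot A$ is predense in it.
	By Proposition \ref{correct}(2), $q$ forces that this part is all of $\dot A$.
	This completes the induction. The same construction with $j = \delta$ proves (3).
\end{proof}

\section{Preserving Cardinals} \label{cardinals}

Let $m \ge 1$, and work in $V[H^{>m}]$, where $H^{>m}$ is generic on $\s_\delta^{>m}$.
Call $N$ \emph{suitable} if it is an elementary substructure of a large $H(\chi)$, it contains $H^{>m}$ and the
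construction up to $\delta$, $|N| = \omega_m \subseteq N$, and $N$ is closed under sequences of length less than $\omega_m$.
Since $\omega_m^{<\omega_m} = \omega_m$, any given set belongs to a suitable model.

\begin{prop} \label{amalgamation}
	Let $N$ be suitable and $p \in R_m$, and put $e^k = d_p^k \cap N$ for $k \le m$.
	After strengthening $p^{>m}$ within $H^{>m}$, the following hold.
	\begin{enumerate}
		\item For all $k \le m$: $e^k \sqsubseteq_k p$, the condition $p^{\ge k}$ forces that $e^k$ is good, and both $e^k$ and
		$S_p^k \res e^k$ are in $N$.
		\item Say that $q \in R_m$ \emph{matches} $p$ if for all $k \le m$, $e^k \sqsubseteq_k q$ and $S_q^k$ agrees with
		$S_p^k$ on $e^k$. If $q \in N$ matches $p$, then $p$ and $q$ have a common extension $w \in R_m$ with
		$d_w^k = d_p^k \cup d_q^k$ for all $k \le m$. Moreover, $d_p^k \cap d_q^k = e^k$.
		\item Any set in $N$ which contains $p$ has a member in $N$ which matches $p$. Any extension in $R_m$ of a condition
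		which matches $p$ also matches $p$.
	\end{enumerate}
\end{prop}

\begin{proof}
	(1) The sets $e^k$ are in $N$ by closure. By Lemmas \ref{facts}(5) and \ref{density} and elementarity, there is
	$u \in H^{>m} \cap N$ with $e^m \subseteq d_u^{m+1}$. Note that $d_u^{m+1} \subseteq N$.
	Strengthen $p^{>m}$ so that $p^{>m} \le u$.

	Suppose that $(j,*) \in e^k$. If $n_j \le m$, then all sites of stage $j$ are in $N$, and the requirements for
	$e^k \sqsubseteq_k p$ at stage $j$ are trivial.
	If $n_j > m$, then the sites in $d_p^k \setminus e^k$ lie outside $d_u^{m+1}$, and their candidates at level $k$ are among
	their candidates at level $m+1$. The requirement then follows from $d_u^{m+1} \sqsubseteq_{m+1} p$ and
	$e^k \subseteq d_u^{m+1}$.
	So $e^k \sqsubseteq_k p$, and $p^{\ge k}$ forces that $e^k$ is strong. It also forces that $e^k$ is closed, since
	$e^k = d_p^k \cap d_u^{m+1}$.

	It remains to see that $S_p^k(j,\sigma) \subseteq N$ for $(j,\sigma) \in e^k$.
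	If $n_j > m$, this set is included in $S_u^{m+1}(j,\sigma)$, which is in $N$ and has size at most $\omega_m$.
	If $n_j \le m$, it is included in the set of candidates which some condition in $R_m \cap \s_j$ forces into $T_j$.
	That set is in $N$, and it has size at most $\omega_m$ by Corollary \ref{covering}(1) for $j$.

	(3) This follows from (1), elementarity, and Lemma \ref{facts}(2).

	(2) For $k \le m$ we have $e^k \subseteq d_q^k \subseteq N$, so $d_p^k \cap d_q^k = e^k$.
	Strengthen the levels above $m$ of $p$ and $q$ to a common member of $H^{>m}$, and let $w$ be the levelwise union.
	We show by induction on $j \le \delta$ that $w \res j$ is a condition below $p \res j$ and $q \res j$.
	Limit steps are immediate. Assume the statement for $j < \delta$, and consider stage $j$.

	The forcing statements in Definition \ref{conditions} are inherited from $p$ and $q$.
	The disjointness of heads needs comment only if $n_j \le m$ and $(j,*) \in d_q^{n_j}$. In that case all sites of stage
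	$j$ are in $N$, so $w$ agrees with $q$ at stage $j$ and level $n_j$.
	Thus $w \res (j+1)$ is a condition.

	For the ordering, the only case to check is that of a level $k \le \min(m,n_j)$ with $(j,*) \in e^k$.
	Let $H$ be generic on $\s_j$ and contain $(w \res j)^{\ge k}$.
	By (1), the induction hypothesis, and Proposition \ref{generic}(2), the sets $d_p^k$, $d_q^k$, $e^k$, and
	$d_p^k \cup d_q^k$ are good in the system of length $j$.
	Consider finitely many candidates as in Definition \ref{order}(2), attached to sites of stage $j$ in
	$d_w^k \setminus d_p^k = d_q^k \setminus e^k$.
	They are free over $e^k$, since $e^k \sqsubseteq_k q$.
	All of the reals involved lie in $V[H][G|d_q^k]$. So by Corollary \ref{independent}, they are free over $d_p^k$.
	This verifies $d_p^k \sqsubseteq_k w$ at stage $j$.
	The argument for $d_q^k \sqsubseteq_k w$ is symmetric, using $e^k \sqsubseteq_k p$.
\end{proof}

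\begin{cor} \label{covering}
	\leavevmode
	\begin{enumerate}
		\item For all $m \ge 1$, $R_m$ and $\F_{\delta,m}$ are $\omega_{m+1}$-c.c.\ in $V[H^{>m}]$.
		\item If $p \in \s_\delta^{\ge k}$ and $\dot Y$ is an $\s_\delta$-name for a set of at most $\omega_{k-1}$ sites of
		stage less than $\delta$, then some $q \le p$ in $\s_\delta^{\ge k}$ forces that $\dot Y \subseteq d_q^k$.
		\item $\s_\delta * \p_\delta$ preserves every $\omega_m$ and $\lambda$.
	\end{enumerate}
\end{cor}

\begin{proof}
	(1) Let $A$ be a maximal antichain of $R_m$, and let $N$ be suitable with $A \in N$.
	Given $p$, find a condition in $N$ which matches $p$, and extend it within $N$ to some $q$ below a member of $A \cap N$.
	Then $p$ and $q$ are compatible. So $A \subseteq N$.
	The statement about $\F_{\delta,m}$ follows because $\p_\delta$ is c.c.c.

	(2) By (1), or trivially if $k = 1$, $\dot Y$ is covered by a set of size $\omega_{k-1}$ in $V[H^{\ge k}]$. That set is in $V$
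	by closure. Now use Lemmas \ref{facts}(5) and \ref{density}.

	(3) For each $m \ge 0$, the extension is an $\omega_{m+1}$-closed extension followed by an $\omega_{m+1}$-c.c.\ extension.
	So every set of ordinals of size $\omega_m^V$ is covered by a set of that size in $V$.
	Hence $\omega_{m+1}$ is preserved and the cofinality of $\lambda$ remains greater than $\omega_m$.
\end{proof}

\section{Large Sets of Candidates} \label{candidates}

We now justify the choices made at stage $\delta$ in Section \ref{definition}.
Throughout this section, $\delta \ge \omega_\omega$.

\begin{lemma} \label{existence}
	For $2 \le n < \omega$, $\s_\delta * \p_\delta$ forces that
	$$
	X_n = \{ \varphi_j(\sqrt 2) + a : j < \omega_n, \ a \in \Q \}
	$$
	is an everywhere $\omega_n$-nonmeager set of irrationals.
\end{lemma}

\begin{proof}
	For $j < \omega_\omega$, the set $\{ (j,*) \}$ is good, and its poset consists of the finite increasing maps from $\Q$ to $\Q$.
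	So $z_j = \varphi_j(\sqrt 2)$ is Cohen over $V[H]$.

	Consider $\omega_{n-1}$ meager Borel sets in $V[H][G]$. Their codes have countable simple names, and by the countable chain
	condition the supports of these names are covered by a set of size $\omega_{n-1}$ in $V[H]$.
	By Corollary \ref{covering}(2), densely many $p$ force that this set is included in $d_p^n$.
	Any such $p$ can be extended by choosing $j < \omega_n$ with $(j,*) \notin d_p^n$ and adding $(j,*)$ to all levels $\ge n$.
	So we may assume that this extension is in $H$. Then $d_p^n$ and $d_p^n \cup \{ (j,*) \}$ are both good.
	By Corollary \ref{independent}, $z_j$ is Cohen over $V[H][G|d_p^n]$.
	Hence its rational translates, which meet every interval, avoid all of the given meager sets.
	In particular, $|X_n| = \omega_n$.
\end{proof}

Now assume that $\delta < \lambda$ and that $n_\delta$ and the names $\dot x_\sigma$ at stage $\delta$ have been chosen.

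\begin{lemma} \label{reflection}
	Let $m \ge 0$. In $V[H^{>m}]$, let $T$ be a set of candidates at stage $\delta$ with flags in $\F_{\delta,m}$.
	Suppose that for all $(p,t) \in \F_{\delta,m}$ and all rational intervals $J$, there is $(\tau,g,s) \in T$ such that $(g,s)$ is
	compatible with $(p,t)$, forces that $x_\tau \in J$, and, if $m \ge 1$, forces that $x_\tau$ is Cohen over $V[H][G|d_p^m]$.
	Then $T$ has an $m$-large subset of size at most $\omega_m$.
\end{lemma}

\begin{proof}
	If $m = 0$, then for each $J$ the flags which force their head into $J$ are predense in $\p_\delta$. Countably many of them are
	already predense, since $\p_\delta$ is c.c.c.

	Suppose that $m \ge 1$, and let $N$ be suitable with $T$ and the names in $N$. We show that $T \cap N$ is $m$-large.
	Let $(p,t)$ and $J$ be given. Extending $p$, we may assume that it is determined, that the sites of $t$ are in $d_p^1$, and
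	that it satisfies Proposition \ref{amalgamation}.
	Then $p$ decides the posets $\p_\delta(e^1) \subseteq \p_\delta(d_p^1)$, and the first is a regular suborder of the second.
	Let $\bar t \in \p_\delta(e^1)$ be a reduction of $t$. Note that $\bar t \in N$.

	Choose $\bar p \in N$ which matches $p$ and forces that $\bar t \in \p_\delta$.
	Apply the hypothesis to $(\bar p,\bar t)$ and $J$ inside $N$. We obtain $(\tau,g,s) \in T \cap N$ and a common extension
	$(q,t') \in N$ of $(g,s)$ and $(\bar p,\bar t)$.
	By Corollary \ref{covering}(2), we may assume that the sites of $t'$ are in $d_q^1$ and that $q^{\ge m}$ forces that
	$\supp(\dot x_\tau) \subseteq d_q^m$.
	Let $w$ be the common extension of $p$ and $q$ given by Proposition \ref{amalgamation}(2).

	The condition $w$ forces that $d_p^1$, $d_q^1$, and their intersection $e^1$ are good.
	Since $t'$ extends the reduction $\bar t$ of $t$, Proposition \ref{correct}(3) shows that $w$ forces $t$ and $t'$ to be compatible.
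	So $(p,t)$ and $(g,s)$ have a common extension $(w',t'')$ in $\F_{\delta,m}$ with $w' \le w$.

	Finally, suppose that $(w')^{\ge m}$ and $g$ are in $H$, and $s \in G$.
	Then $d_p^m$, $d_q^m$, $e^m$, and $d_p^m \cup d_q^m$ are good.
	The real $x_\tau$ lies in $V[H][G|d_q^m]$, and it is Cohen over $V[H][G|e^m]$ because $e^m \subseteq d_{\bar p}^m$.
	By Corollary \ref{independent}, it is Cohen over $V[H][G|d_p^m]$, as required.
\end{proof}

\begin{cor} \label{top}
	Let $n = n_\delta$ and $\epsilon < 2$. In $V[H^{>n}]$ there is an $n$-large set of at most $\omega_n$ candidates with heads in
	$I_\delta^\epsilon$.
\end{cor}

\begin{proof}
	Let $T$ be the set of all candidates with heads in $I_\delta^\epsilon$ and flags in $\F_{\delta,n}$.
	Consider $(p,t)$ and $J$. If $p \in H$, then $V[H][G|d_p^n]$ is an extension of $V[H]$ by a c.c.c.\ poset of size at most
	$\omega_{n-1}$. Since $n \ge 2$, it has at most $\omega_{n-1}^\omega = \omega_{n-1}$ reals.
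	The set $\{ x_\tau : \tau \in I_\delta^\epsilon \}$ is everywhere $\omega_n$-nonmeager, so one of its members in $J$ is Cohen over
	this model. Some extension $(g,s)$ of $(p,t)$ decides such a $\tau$.
	Now apply Lemma \ref{reflection}.
\end{proof}

This completes the induction on $\delta$.

\section{The Final Model} \label{final}

\begin{proof}[Proof of the Main Theorem]
	By induction on stages, every condition in $\s_\lambda$ has transitive closure of size at most $\omega_\omega$. So it belongs to
	$H(\lambda)$ and to $\s_j$ for some $j < \lambda$.
	By \textsf{GCH}, we can fix in advance an enumeration of $H(\lambda)$ in order type $\lambda$ in which each member appears
	cofinally often.

	A \emph{code} is a set $c$ of quadruples $(\alpha,J,p,t)$. Given $H$ and $G$, it \emph{decodes} to a sequence of reals
	$\langle y_\alpha : \alpha < \omega_n \rangle$ if for all $\alpha$ and all rational intervals $J$, we have $y_\alpha \in J$ exactly when
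	$(\alpha,J,p,t) \in c$ for some $p \in H$ and $t \in G$.
	At a stage $j \ge \omega_\omega$, suppose that the $j$-th member of the enumeration is a triple $(n,c^0,c^1)$ with $2 \le n < \omega$.
	Let $n_j = n$. Let the two sequences at stage $j$ be those decoded from $c^0$ and $c^1$ using $H \res j$ and $G \res j$, provided that
	in $V[H \res j][G \res j]$ these are injective enumerations of everywhere $\omega_n$-nonmeager sets of irrationals.
	Otherwise, let both enumerate $X_n$.
	If the $j$-th member is not such a triple, let $n_j = 2$ and use $X_2$.

	Let $H$ and $G$ be generic on $\s_\lambda$ and $\p_\lambda$. All cardinals are preserved, by Corollary \ref{covering}(3) and the fact that
	both posets have size $\lambda$.
	Counting countable names gives $2^\omega \le \lambda$. The first $\omega_\omega$ stages add distinct Cohen reals, so $2^\omega = \lambda$ by
	K\"onig's theorem.
	Statement (1) of the theorem is Lemma \ref{existence} for $\delta = \lambda$.

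	For (2), let $A$ and $B$ be everywhere $\omega_n$-nonmeager. Since $\omega_n < 2^\omega$, we may translate them so that they consist of
	irrationals. Fix injective enumerations of both in order type $\omega_n$.
	As $\F_{\lambda,n}$ is $\omega_{n+1}$-c.c., these enumerations are decoded from codes $c^0$ and $c^1$ of size $\omega_n$ in $V[H^{>n}]$.
	By closure, the codes are in $V$.
	Choose $j \ge \omega_\omega$ such that $(n,c^0,c^1)$ is the $j$-th member of the enumeration and all conditions in the two codes lie below stage $j$.
	Then both enumerations belong to $V[H \res j][G \res j]$.
	The sets $A$ and $B$ are everywhere $\omega_n$-nonmeager in that model, because a covering by meager Borel sets would persist to the final model.
	So they are the two sets treated at stage $j$.
	By Lemma \ref{isomorphism}, $\varphi_j$ extends to an automorphism of $(\R,<)$ in $V[H][G]$ which maps $A$ onto $B$.
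\end{proof}

The restriction to the cardinals $\omega_n$ comes from Lemma \ref{density}, where a list of candidates is shrunk through finitely many levels.
We do not know whether the theorem extends to regular cardinals above $\omega_\omega$.

\end{document}
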